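# Beyond the zero-point shift: the exact $k^{-2}$ energy of the $e\otimes(n\,E)$ and $t\otimes(n\,H)$ many-modes dynamic Jahn-Teller systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form the complete term of order $k_{\rm eff}^{-2}$ in the strong-coupling energies of the $e\otimes(n\,E)$ and $t\otimes(n\,H)$ dynamic Jahn-Teller problems, the latter with one to five electrons. We prove that the remainder is $O(k_{\rm eff}^{-4})$, uniformly in the number $n$ of modes. The new term can outweigh the pseudorotational energy and have the opposite sign, which explains an anomaly in published diagonalizations. We also prove that the known zero-point formula holds for every frequency spectrum, however soft, with a universal error of order $k_{\rm eff}^{-2}\ln k_{\rm eff}$. The expansion is applied to C$_{60}^-$.

## I. Introduction

In a dynamical Jahn-Teller (DJT) system, a degenerate electronic level and the vibrations coupled to it have to be quantized together. For a single mode, the weak- and strong-coupling expansions are long established [1,2], and the ordering of the $e\otimes E$ levels has recently been proved at all couplings [3]. Real systems have many modes with different frequencies. These have been studied both as a phonon continuum around an impurity [2,4] and as a discrete set in a molecule [5–7].

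For the discrete problem, O'Brien [5,6] introduced one effective mode and treated the others perturbatively. Manini and Tosatti [7] showed that this misses a constant at strong coupling, and found that constant exactly from the small oscillations about the Jahn-Teller trough. Their diagonalizations also showed that the pseudorotational energy is not the whole of the next term, of order $k_{\rm eff}^{-2}$. They left that term open, and we have found no later determination of it. Their expansion carries no bound on its remainder.

Related mathematical work concerns a particle confined near a submanifold, for which the geometric potential [8] and general effective Hamiltonians [9] are known. Rigorous strong-coupling series also exist for the Fröhlich polaron [10]. These works do not evaluate the Jahn-Teller coefficient or control its remainder as $n$ grows.

Here we determine the missing term for all low-lying levels, with a remainder independent of $n$ (Theorem 1). We then bound the error of the zero-point formula for arbitrary frequencies and couplings (Theorem 2). Section II gives the proofs, with $e\otimes(n\,E)$ as the example. Section III treats $t\otimes(n\,H)$ and fullerene.

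## II. The $e\otimes(n\,E)$ system

With $\hbar=1$, the Hamiltonian is

$$H=\tfrac12\sum_{i=1}^n\omega_i(\vec p_i^{\,2}+\vec q_i^{\,2})-\sum_i k_i\omega_i\,\vec q_i\cdot\vec T,\qquad \vec q_i\in\mathbb R^d,\tag{1}$$

where $d=2$ and $\vec T=(\sigma_z,\sigma_x)$. This is the model of Ref. [7] with $\vec q_i\to-\vec q_i$, and $k_{\rm eff}^2=\sum_ik_i^2$. We use only the following property, so that everything carries over to Sec. III.

**(T)** The matrices $T_a$ are real and symmetric. There is a smooth compact $m$-dimensional submanifold $M$ of the unit sphere such that the top eigenvalue of $X\cdot\vec T$ is $\lambda(X)=\max_{\tau\in M}X\cdot\tau$ for every $X\in\mathbb R^d$. For $X=\tau\in M$ this eigenvalue is simple, with real unit eigenvector $\pm e(\tau)$. The quantities

$$a_1=|{\rm II}|^2,\qquad a_2=|{\rm tr\,II}|^2,\qquad b=|\nabla e|^2$$

are constant on $M$, where ${\rm II}$ is the second fundamental form of $M$ in $\mathbb R^d$.

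For $e\otimes(n\,E)$, $M$ is the unit circle and $e=(\cos\frac\theta2,\sin\frac\theta2)$. Hence $m=a_1=a_2=1$ and $b=\frac14$.

In general, $X\cdot\langle e|\vec T|e\rangle\le|X|$ with equality at $X=\tau$, so $\langle e|\vec T|e\rangle=\tau$. It follows that $e(\tau)$ is a top eigenvector of $X\cdot\vec T$ whenever $\tau$ is a point of $M$ nearest to $X$.

We pass to mass-weighted coordinates $\vec x_i=\vec q_i/\sqrt{\omega_i}$ and define

$$\Lambda=\sum_ik_i^2\omega_i,\quad I=R^2=\sum_i\frac{k_i^2}{\omega_i},\quad\kappa=\frac\Lambda I,\quad c_i=\frac{Rk_i\omega_i^{3/2}}{\Lambda},\quad\alpha=\sum_ic_i^2 .\tag{2}$$

Let $\Omega={\rm diag}(\omega_i)$, $K=\Omega^2-\kappa cc^T$ and $Z=\sum_ic_i\vec x_i$. Since $\kappa c^T\Omega^{-2}c=1$, the matrix $K$ is nonnegative. Its null vector $u=\kappa\Omega^{-2}c$ satisfies $|u|=u\cdot c=1$. Its eigenvalues $\nu_j^2$ obey $\nu_1=0$ and $\omega_{j-1}\le\nu_j\le\omega_j$.

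Let $\gamma_j$ be the components of $c$ in the eigenbasis of $K$. Eigenvectors not orthogonal to $c$ are proportional to $(\Omega^2-\nu_j^2)^{-1}c$, whence

$$\frac1\Lambda\sum_i\frac{k_i^2\omega_i^3}{\omega_i^2-\nu_j^2}=1,\qquad\frac1{\gamma_j^2}=\frac1I\sum_i\frac{k_i^2\omega_i^3}{(\omega_i^2-\nu_j^2)^2}.\tag{3}$$

The first relation is the secular equation of Refs. [2,7].

Call $Y$ the coordinate along $u$, and $\xi_j$ ($j\ge2$) the other normal coordinates of $K$. Then $Z=Y+\zeta$ with $\zeta=\sum_{j\ge2}\gamma_j\xi_j$. The coupling in (1) is $-\kappa R\,Z\cdot\vec T$, and completing the square gives exactly

$$H-\frac d2\sum_i\omega_i=E_{\rm sc}+H'-\varepsilon_0,\qquad H'=-\tfrac12\Delta_Y+H_\nu+U+G,\tag{4}$$

$$U=\frac\kappa2\,{\rm dist}(Z,RM)^2,\qquad G=\kappa R\,[\lambda(Z)-Z\cdot\vec T].$$

Here $H_\nu$ describes the oscillators $\xi_j$, with their zero-point energy subtracted. All four terms of $H'$ are nonnegative. With $B=\Omega-K^{1/2}\ge0$, the constants are

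$$\varepsilon_0=\frac{d-m}2\,{\rm tr}B,\qquad E_{\rm sc}=-\frac\Lambda2+\frac m2\sum_j(\nu_j-\omega_j).\tag{5}$$

The energy $E_{\rm sc}$ is the main result of Ref. [7]. We therefore need the low spectrum of $H'-\varepsilon_0$. Scaling all the couplings by a common factor changes $R$ and nothing else in $H'$.

### A. The semiclassical expansion

Near the trough, write $Y=R\tau+s$ with $s$ normal to $M$ at $\tau$. We call the set of $(s,\xi)$ at fixed $\tau$ a fiber. Let $S_s=s\cdot{\rm II}$, $g=\det(1-S_s/R)$ and $\Theta=(1-S_s/R)^{-2}$. Then $dY=R^mg\,d\tau\,ds$ and

$$|\nabla_Y\Psi|^2=|\partial_s\Psi|^2+R^{-2}\,\Theta^{ab}\,\nabla_a\Psi\cdot\nabla_b\Psi .$$

The derivative $\nabla_a$ moves $\tau$, transports $s$ parallel in the normal bundle, and keeps $\xi$ fixed.

Let $y$ and $z$ be the tangential and normal parts of $s+\zeta$. Locally $M$ is a graph $\frac12{\rm II}(y,y)+\varphi_3(y)+\dots$ over its tangent space, with $\varphi_3$ cubic. Minimizing the distance to this graph gives $U=\frac\kappa2|z|^2+V_3/R+V_4/R^2+\dots$, where

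$$V_3=-\frac\kappa2\,z\cdot{\rm II}(y,y),\qquad V_4=\frac\kappa8|{\rm II}(y,y)|^2-\frac\kappa2|S_zy|^2-\kappa\,z\cdot\varphi_3(y).$$

Absorbing $g^{1/2}$ into the wave function adds the potential $\frac14\Delta_s\ln g+\frac18|\partial_s\ln g|^2$. Its leading term is the geometric potential of Ref. [8]. Thus $H'-G$ becomes

$$H_0+\frac{V_3}R+\frac1{R^2}\Big[V_4+\frac{a_2-2a_1}8-\frac12\nabla^2\Big]+\dots,\qquad H_0=-\tfrac12\Delta_s+H_\nu+\frac\kappa2|z|^2.\tag{6}$$

The coefficient of $R^{-p}$ has parity $(-1)^p$ under $(s,\xi)\to-(s,\xi)$.

In $H_0$, each normal component has the frequencies $\omega_i$, and each tangential component has $\nu_2,\dots,\nu_n$. The ground state $\phi_0$ is a Gaussian of energy $\varepsilon_0$. Its first correction is $\phi_1/R$, with $\phi_1=-(H_0-\varepsilon_0)^{-1}V_3\phi_0$.

In the state $\phi_0$, the variables $z$ and $y$ are independent. Their imaginary-time correlations per component are, respectively,

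$$D(t)=\sum_i\frac{c_i^2}{2\omega_i}e^{-\omega_i|t|},\qquad\Gamma(t)=\sum_{j\ge2}\frac{\gamma_j^2}{2\nu_j}e^{-\nu_j|t|}.$$

We also need $W(t)=|t|+2[\Gamma(0)-\Gamma(t)]$, the mean-square increment of a component of $Z$ when $U$ and $G$ are switched off. Three sum rules hold:

$$\kappa\int_0^\infty\!D\,dt=\tfrac12,\qquad\kappa^2\int_0^\infty\!t^2D\,dt=1,\qquad\kappa\int_0^\infty\!DW\,dt=D(0).\tag{7}$$

The first two restate $u\cdot c=1$ and $|u|=1$. For the third, put $\hat F(\epsilon)=c^T(K+\epsilon^2)^{-1}c$. Then $W=\pi^{-1}\int_{\mathbb R}(1-\cos\epsilon t)\hat F\,d\epsilon$, and the Fourier transform of $D$ is $\hat D=\hat F/(1+\kappa\hat F)$. Hence $\kappa\int_{\mathbb R}DW\,dt=\pi^{-1}\int_{\mathbb R}(1-\kappa\hat D)\hat F\,d\epsilon=2D(0)$.

We now collect the terms of order $R^{-2}$, writing $\Gamma_0=\Gamma(0)$. By Wick's theorem, the anharmonic terms are

$$\langle\phi_0|V_4|\phi_0\rangle=\frac\kappa8(a_2+2a_1)\Gamma_0^2-\frac\kappa2a_1D(0)\Gamma_0,$$

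$$\langle\phi_0|V_3|\phi_1\rangle=-\frac{\kappa^2}4\int_0^\infty D\,(a_2\Gamma_0^2+2a_1\Gamma^2)\,dt.$$

The Gaussian also turns as $\tau$ moves. We have $\nabla_a\phi_0=-(H_0-\varepsilon_0)^{-1}(\nabla_aH_0)\phi_0$ with $\nabla_aH_0=-\kappa\,z\cdot{\rm II}_{ab}\,y_b$. This gives the Coriolis term

$$\tfrac12\|\nabla\phi_0\|^2=\frac{\kappa^2a_1}2\int_0^\infty t\,D\,\Gamma\,dt.$$

By (7), $a_2$ cancels from the sum of these three terms, which becomes

$$\frac{\kappa^2a_1}2\int_0^\infty D\,[\Gamma_0^2-\Gamma^2-\Gamma_0W+t\Gamma]\,dt.$$

Substituting $\Gamma=\Gamma_0-(W-t)/2$ reduces the bracket to $(t^2-W^2)/4$. The sum is therefore $a_1(1-Q)/8$, where

$$Q=\kappa^2\!\int_0^\infty\! DW^2dt=\frac1{2I}\sum_{i,j,j'}\frac{k_i^2\omega_i\,\gamma_j^2\gamma_{j'}^2\,(2\omega_i+\nu_j+\nu_{j'})}{(\omega_i+\nu_j)(\omega_i+\nu_{j'})(\omega_i+\nu_j+\nu_{j'})}.\tag{8}$$

The sum includes $\nu_1=0$, with $\gamma_1=1$. An integral of this form is also the quartic term of the dissipative rotor action [11].

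Finally, the electron follows $Z$, which costs the Born-Huang energy $\frac12|\nabla_xe|^2\simeq\alpha b/2R^2$. Adding this and the constant in (6), the coefficient of $R^{-2}$ is

$$w=\frac{\alpha b}2+\frac{a_2-a_1-a_1Q}8.\tag{9}$$

Let $\mathcal E_1\le\mathcal E_2\le\dots$ be the eigenvalues of $H-\frac d2\sum_i\omega_i$. Let $\mu_1\le\mu_2\le\dots$ be those of $-\Delta_M$, acting on functions $f$ for which $f(\tau)e(\tau)$ is single-valued. This is the Berry-phase condition.

**Theorem 1.** *Assume (T) and $\omega_{\max}\le r_0\,\omega_{\min}$. There is a constant $C$, depending only on $\vec T$ and $r_0$, such that whenever $k_{\rm eff}\ge C$ and $\mu_l\le k_{\rm eff}^2/C$,*

$$\Big|\mathcal E_l-E_{\rm sc}-\frac1I\Big(\frac{\mu_l}2+w\Big)\Big|\le C\,\omega_{\min}\frac{1+\mu_l}{k_{\rm eff}^4}.\tag{10}$$

For $e\otimes(n\,E)$ this reads

$$\boxed{\ \mathcal E_J=-\frac\Lambda2+\frac12\sum_j(\nu_j-\omega_j)+\frac{J^2}{2I}+\frac{\alpha-Q}{8I}+O(k_{\rm eff}^{-4})\ }\tag{11}$$

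with $J=\pm\frac12,\pm\frac32,\dots$. The term $(\alpha-Q)/8I$ is new. For equal frequencies $\alpha=Q=1$, and the single-mode result [1] is recovered.

### B. Control of the remainder

We now prove Theorem 1. Set $\omega_{\min}=1$, so that $R$ is comparable to $k_{\rm eff}$. Constants $C$ depend only on $\vec T$ and $r_0$. Wave functions may be taken real.

*Uniformity in $n$.* The frequencies of $H_0$ lie in $[1,r_0]$. Also $1\le\kappa\le r_0^2$, $\alpha\le r_0^2$ and, by interlacing, ${\rm tr}B\le r_0$. With $x_\perp$ the normal part of $(s,\xi)$,

$$\phi_0\propto\exp\big(-\tfrac12\xi^TK^{1/2}\xi-\tfrac12x_\perp^TBx_\perp\big).$$

Moreover $\phi_1=-\int_0^\infty e^{-t(H_0-\varepsilon_0)}V_3\phi_0\,dt$. So $\phi_1/\phi_0$ is an integral of odd cubic polynomials in linear forms of length at most $\sqrt\alpha\,e^{-t}$.

Apart from $H_0$, whose action is known exactly, we apply only three kinds of operation to these functions:

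- multiplication by $s$ or $\zeta$;
- differentiation along vectors of bounded length;
- $\nabla$, which brings down quadratic forms built on $B$.

The results are $\phi_0$ times polynomials in linear forms of bounded length and quadratic forms of bounded trace norm. Their Gaussian moments are bounded independently of $n$. Taylor remainders can therefore be counted in powers of $R$. For fixed small $\delta$, the region $|s|+|\zeta|>\delta R$ contributes less than any power of $1/R$.

*Decomposition.* Define

$$\Phi=\varphi\,\hat e,\qquad\varphi=\mathcal N\chi\,(R^mg)^{-1/2}(\phi_0+\phi_1/R).$$

Here $\hat e$ is $e$ at the point of $M$ nearest to $Z/R$, and $\chi$ is a smooth cutoff at distance $\delta R$. The factor $\mathcal N=1+O(R^{-2})$ normalizes $\Phi$ in the fiber scalar product $(\cdot,\cdot)_\tau$, which has weight $R^mg$.

Any $\Psi$ splits orthogonally as $f\Phi+\Psi'$, with $f(\tau)=(\Phi,\Psi)_\tau$ and $(\Phi,\Psi')_\tau=0$. The function $f$ obeys the Berry-phase condition. Let $q$ be the form of $H'-\varepsilon_0$, and put $\|\Psi\|_*^2=\langle\Psi|H'+1|\Psi\rangle$. We claim that

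$$q(f\Phi,f\Phi)=R^{-2}\big(\tfrac12\|\nabla f\|^2+w\|f\|^2\big)+O(R^{-4})\|f\|_{H^1}^2,\tag{12}$$

$$|q(f\Phi,\Psi')|\le CR^{-2}\|f\|_{H^1}\|\Psi'\|_*,\tag{13}$$

$$q(\Psi',\Psi')\ge\|\Psi'\|_*^2/C.\tag{14}$$

*Proof of (12).* Integration by parts gives

$$q(f\Phi,f\Phi)=\int f^2\,\Phi\cdot(H'-\varepsilon_0)\Phi+\tfrac12\int|\nabla_Yf|^2|\Phi|^2 .$$

Since $G\Phi=0$,

$$(H'-\varepsilon_0)\Phi=\hat e\,(H'-G-\varepsilon_0)\varphi-\nabla_x\varphi\cdot\nabla_x\hat e-\tfrac12\varphi\,\Delta_x\hat e.\tag{15}$$

Pairing with $\Phi$ on a fiber gives $wR^{-2}$, by Sec. II A. The terms of order $R^{-3}$ are odd and integrate to zero. Parity also gives $(\Phi,\Theta^{ab}\Phi)_\tau=\delta^{ab}+O(R^{-2})$, which handles the second integral.

*Proof of (13).* We have

$$q(f\Phi,\Psi')=\int f\,\Psi'\cdot(H'-\varepsilon_0)\Phi+\frac1{2R^2}\int\Theta^{ab}\,\nabla_af\,(\Phi\cdot\nabla_b\Psi'-\Psi'\cdot\nabla_b\Phi).$$

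The first and last terms of (15) have fiber norm $O(R^{-2})$. The middle one is $O(R^{-1})$ and is orthogonal to $\hat e$. On the support of $\Phi$ we have $G\ge R^2(1-\hat e\hat e^T)/C$, so the part of $\Psi'$ orthogonal to $\hat e$ has norm at most $C\|\Psi'\|_*/R$ there. This bounds the first integral.

In the second integral, $\nabla_b\Phi$ has bounded fiber norm. Replacing $\Theta^{ab}$ by $\delta^{ab}$ is harmless, because $(\Theta-1)\Phi=O(R^{-1})$ and $\|\nabla\Psi'\|\le CR\|\Psi'\|_*$ on that support. Finally, differentiating $(\Phi,\Psi')_\tau=0$ gives

$$(\Phi,\nabla_b\Psi')_\tau=-(g^{-1}\nabla_b(g\Phi),\Psi')_\tau ,$$

which is bounded by $C$ times the fiber norm of $\Psi'$.

*Proof of (14).* Put $\rho^2={\rm dist}(Y,RM)^2+|\zeta|^2$. Since $|\zeta|^2\le C(H_\nu+1)$, we have $H'\ge\rho^2/C-C$. We use the localization formula [12]: if $\sum_a\chi_a^2=1$, then

$$\langle\Psi|H'|\Psi\rangle=\sum_a\langle\chi_a\Psi|H'|\chi_a\Psi\rangle-\tfrac12\sum_a\big\||\nabla_x\chi_a|\Psi\big\|^2.\tag{16}$$

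Take $\chi_1$ supported in $\rho\le2R^{1/4}$ and $\chi_2$ in $\rho\ge R^{1/4}$. The last sum is then $O(R^{-1/2})\|\Psi\|^2$. The outer piece has mean energy above $\varepsilon_0+1$.

On the inner piece, drop the kinetic energy along $M$ and absorb $(R^mg)^{1/2}$ into the wave function. There $U\ge\frac\kappa2|z|^2-CR^{-1/4}$ and $G\ge1-e(\tau)e(\tau)^T-CR^{-3/4}$. Since $H_0$ has a gap of at least $1$, on each fiber

$$H'\ge\varepsilon_0+1-|\phi_0e\rangle\langle\phi_0e|-CR^{-1/4}.$$

The function $\chi_1\phi_0e$ differs from $\Phi$ by $O(R^{-1})$ in fiber norm. For $\Psi=\Psi'$ the projector therefore contributes only $O(R^{-2})\|\Psi'\|^2$. Hence $q(\Psi',\Psi')\ge\frac12\|\Psi'\|^2$ for large $R$. Since $\varepsilon_0\le C$, this implies (14).

*Conclusion.* Equation (12) and the min-max principle give the upper bound in (10). Equations (12)–(14) together give

$$q(\Psi,\Psi)\ge R^{-2}\big(\tfrac12\|\nabla f\|^2+w\|f\|^2\big)-CR^{-4}\|f\|_{H^1}^2+\|\Psi'\|^2/C .$$

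The right side is a direct sum of forms in $f$ and $\Psi'$, so min-max gives the lower bound. ∎

### C. Arbitrary frequency spectra

The constant in Theorem 1 depends on $r_0$, so the theorem says nothing about very soft modes. At the price of a logarithm, we can bound the error of $E_{\rm sc}$ without any such restriction. Set

$$\eta=\frac\alpha I=\frac1{\Lambda^2}\sum_ik_i^2\omega_i^3 .$$

This scales as $k_{\rm eff}^{-2}$ and contains no inverse frequency.

**Theorem 2.** *Assume (T). There is a constant $C$, depending only on $\vec T$, such that for all $n$, all positive frequencies and all couplings not identically zero,*

$$|\mathcal E_1-E_{\rm sc}|\le C\,\eta\,\ln(2+\Lambda/\eta).\tag{17}$$

*Proof.* We must compare the lowest eigenvalue $E'$ of $H'$ with $\varepsilon_0$. Hold $K$, $c$ and $R$ fixed and let $\kappa$ vary, with $\Omega^2=K+\kappa cc^T$. Then $W$ and $\eta$ are fixed, and (7) holds for every $\kappa$. Put $v=\sqrt{\alpha/\kappa}$.

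The Cauchy-Schwarz inequality gives $0<D(t)\le D(0)\le v/2$. Since $\partial_\kappa{\rm tr}B=D(0)$, we get ${\rm tr}B\le\kappa v$. The Gaussian with frequency matrix $\Omega$ centered at a point of the trough, multiplied by the fixed vector $e(\tau)$, has energy $\frac d2{\rm tr}B$. Hence

$$0\le E',\ \varepsilon_0\le\tfrac d2\,\kappa v=\tfrac d2\sqrt{\Lambda\eta}.\tag{18}$$

This proves (17) when $\Lambda/\eta$ is bounded. We may thus assume that this ratio is large at the physical value of $\kappa$.

*Removing the electron.* Choose a smooth potential $\tilde U=\kappa R^2\tilde u(Z/R)$, with $\tilde u$ depending only on $M$ and $U/C\le\tilde U\le U$. Let it equal $U$ in a tube around $RM$, and $\frac\kappa2(|Z|-R)^2$ far away. Let $\psi$ be the ground state of $\tilde H=-\frac12\Delta_Y+H_\nu+\tilde U$, with energy $\tilde E$. Clearly $\tilde E\le E'$.

Apply (16) to $\tilde H$ and $\psi$, with a fixed partition in $Z/R$ made of small patches in the tube and one outer region. The localization error is at most $C\eta$. The outer piece has mean energy at least $\Lambda/C$, which exceeds $\tilde E+C\eta$. So some patch has mean energy at most $\tilde E+C\eta$. On that patch $\hat e$ is single-valued, and multiplying by it costs at most $C\eta$. Thus

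$$\tilde E\le E'\le\tilde E+C\eta.\tag{19}$$

*Moments.* The rest of the argument holds for every $\kappa>0$. Let $\langle\cdot\rangle$ denote the average over the stationary imaginary-time paths $Z_t$ of $\tilde H$, and put $\rho_t={\rm dist}(Z_t,RM)$. From $\tilde H\ge\kappa\rho^2/C$ and (18), we get $\langle\rho^2\rangle\le Cv$. The identity $\langle\rho\psi|\tilde H-\tilde E|\rho\psi\rangle=\frac12\langle|\nabla_x\rho|^2\rangle\le\alpha/2$ then gives $\langle\rho^4\rangle\le Cv^2$.

Increments are controlled by Gaussian domination [13]:

$$\langle e^{\,\sigma\cdot(Z_t-Z_0)}\rangle\le e^{|\sigma|^2W(t)/2}\qquad(\sigma\in\mathbb R^d).\tag{20}$$

To see this, work at inverse temperature $\beta$ and complete the square in the $\kappa=0$ Gaussian weight. This produces the right side of (20), times the ratio of two partition functions. In the numerator, $\tilde U$ is translated by a time-dependent vector. At each time, the translated Hamiltonian is unitarily equivalent to $\tilde H$ by a shift of $Y$. By the Trotter formula and Hölder's inequality for traces, the ratio is at most $1$. Now let $\beta\to\infty$.

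Put $\ell_t^2=|Z_t-Z_0|^2+\rho_0^2+\rho_t^2$ and $p(t)=\kappa D(t)$, which is a probability density on $\mathbb R$. By (20) and the third sum rule in (7),

$$\int p(t)\,\langle\ell_t^4\rangle^{1/2}dt\le C\int p\,(W+v)\,dt\le Cv.\tag{21}$$

*Integration by parts.* Let $r=\nabla\tilde U/\kappa$ and $\Pi=Z-r$. In the tube, $\Pi$ is the nearest point of $RM$. The path measure is the Gaussian of covariance $D$, weighted by $\exp\int(\frac\kappa2|Z|^2-\tilde U)\,dt$. Gaussian integration by parts therefore gives, for a vector functional $F$,

$$\langle r_0\cdot F\rangle=\int D(t)\Big\langle\frac{\delta}{\delta Z_t}\cdot F\Big\rangle dt+\langle\mathcal J\cdot F\rangle,\qquad\mathcal J=\int p(t)\,(\Pi_t-\Pi_0)\,dt.\tag{22}$$

Let $P$ be the normal projector of $RM$ at $\Pi$, and $h$ its mean curvature vector. Multiply both by a cutoff that is supported in the tube and equals $1$ on a smaller tube. Then $h$ and ${\rm div}P^2$ are normal vectors of size $O(1/R)$. For any unit normal $\mathsf n$ at $\Pi_0$,

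$$|\mathsf n\cdot(\Pi_t-\Pi_0)|\le C\ell_t^2/R,\qquad|{\rm tr}(P_0^2\,\nabla\Pi_t)|\le C\ell_t^2/R^2,$$

$${\rm div}\,r=d-m-h\cdot r+O(\rho^2/R^2),$$

$$r=P^2r+O(\rho^3/R^2),\qquad\tilde U/\kappa=\tfrac12|r|^2+O(\rho^4/R^2).$$

In the inner tube, these follow from two facts. A chord of $RM$ has a normal part quadratic in its length, and $\nabla\Pi=(1-S_r/R)^{-1}$ acts only in the tangent space. If one of the points lies outside the inner tube, its distance from $RM$ is at least $R/C$. The bounds then hold because $\Pi$ has bounded gradient and $|r|\le C\rho$.

We use (22) three times, together with (21). First, $F=h_0$ gives $\langle h\cdot r\rangle=O(v/R^2)$. Second, $F=P_0^2\mathcal J$ gives

$$\langle r_0\cdot P_0^2\mathcal J\rangle=D(0)\langle({\rm div}P^2)_0\cdot\mathcal J\rangle+\int pD\,\langle{\rm tr}(P_0^2\nabla\Pi_t)\rangle\,dt+\langle|P_0\mathcal J|^2\rangle=O(v^2/R^2).$$

Since $\langle|\mathcal J|^4\rangle\le Cv^2$, Hölder's inequality shows that $\langle r_0\cdot\mathcal J\rangle=O(v^2/R^2)$ too. Third, $F=r_0$ gives

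$$\langle|r|^2\rangle=D(0)\langle{\rm div}\,r\rangle+\langle r_0\cdot\mathcal J\rangle=(d-m)D(0)+O(v^2/R^2).$$

By the Hellmann-Feynman theorem, $\partial_\kappa\tilde E=\langle\tilde U\rangle/\kappa$. Also $\partial_\kappa\varepsilon_0=\frac{d-m}2D(0)$ and $v^2/R^2=\eta/\kappa$. Hence

$$|\partial_\kappa(\tilde E-\varepsilon_0)|\le C\eta/\kappa .$$

At $\kappa_0=\eta/R^2$, both energies are at most $C\eta$ by (18). Integrating from $\kappa_0$ to the physical $\kappa$, with $\kappa/\kappa_0=\Lambda/\eta$, and using (19) gives (17). ∎

Because $C$ does not depend on the modes, (17) survives any continuum limit in which $\Lambda$ and $\eta$ converge to finite positive values. This includes acoustic and Ohmic spectra, even when $I$ diverges. By Theorem 1, the power $k_{\rm eff}^{-2}$ in (17) cannot be improved.

### D. Comparison with published diagonalizations

We evaluated (3) and (8) by hand for two examples diagonalized in Ref. [7]. The last column is the full coefficient of $1/I$ in the ground-state energy. Pseudorotation alone would give $0.125$.

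| frequency ratios | ratios of $k_i^2$ | $\alpha$ | $Q$ | $(1+\alpha-Q)/8$ |
|---|---|---|---|---|
| 1 : 10 | 1 : 1 | 9.10 | 8.91 | $+0.15$ |
| 1 : 100 : 120 | 4 : 1 : 1 | 218.5 | 254.5 | $-4.4$ |

In the first case, Ref. [7] reports that $E_{\rm sc}$ converges to the exact energy from below, and that adding pseudorotation helps. In the second, it reports that $E_{\rm sc}$ lies *above* the exact energy for $k_{\rm eff}\gtrsim4$. There the pseudorotational correction is invisible on the scale of the error and has the wrong sign. Equation (11) accounts for both observations: in the second case the true coefficient is negative and about 35 times larger than the pseudorotational one.

## III. Many modes $t\otimes(n\,H)$

Now $d=5$. In the normalization of Refs. [6,7], the map from $\vec q$ to the one-electron coupling matrix is $\sqrt{3/2}$ times an isometry onto the traceless symmetric $3\times3$ matrices. We put $N$ electrons in the triplet, without Coulomb interaction, and take $S_z=0$ or $\frac12$. The geometry of the resulting troughs is known [6,14,15]. We need only verify (T) and compute three constants.

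The lowest adiabatic state has orbital occupations $\mathsf n=(1,0,0)$, $(2,0,0)$, $(2,1,0)$, $(2,2,0)$, $(2,2,1)$ for $N=1,\dots,5$. For a one-electron matrix $\mathsf X$, the top many-electron eigenvalue is

$$\max_{O\in SO(3)}{\rm tr}\big(\mathsf X\,O\,{\rm diag}(\mathsf n)\,O^T\big).$$

So $M$ is the orbit of the normalized traceless part $\tau$ of ${\rm diag}(\mathsf n)$. On $M$ this eigenvalue is simple, since for each spin the filled and empty orbitals have different energies. Property (T) therefore holds after rescaling $k_i\to\sigma_Nk_i$, where

$$\sigma_N^2=\tfrac32\sum_p(\mathsf n_p-N/3)^2 .$$

This multiplies $\Lambda$ and $I$ by $\sigma_N^2$, and leaves $\nu_j$, $\alpha$ and $Q$ unchanged.

Let $\hat u_p$ be the principal axes of $\tau$, and put $\tau_{pq}=\tau_p-\tau_q$. When $\tau_{pq}\neq0$, a rotation in the $(p,q)$ plane:

- moves $\tau$ at speed $\sqrt2\,|\tau_{pq}|$;
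- has normal curvature vector $(\hat u_q\hat u_q^T-\hat u_p\hat u_p^T)/\tau_{pq}$;
- turns $e$ at the rate $|\mathsf n_p-\mathsf n_q|^{1/2}$.

Thus $b=\sum|\mathsf n_p-\mathsf n_q|/2\tau_{pq}^2$ and $-\Delta_M=\sum L_{pq}^2/2\tau_{pq}^2$, summed over these planes.

For $N\ne3$ there are two such planes, each with $\tau_{pq}^2=\frac32$. The two diagonal entries of ${\rm II}$ have squared norm $\frac43$. By polarization, the two off-diagonal entries have squared norm $\frac13$.

For $N=3$ there are three planes, with $\tau_{pq}^2=\frac12,\frac12,2$. The normal space consists of diagonal matrices, and the off-diagonal entries of ${\rm II}$ vanish. We obtain:

| $N$ | $\sigma_N^2$ | $m$ | $a_1$ | $a_2$ | $b$ | $\mu$ | $w$ |
|---|---|---|---|---|---|---|---|
| 1, 5 | 1 | 2 | $\frac{10}3$ | 4 | $\frac23$ | $\frac13L(L+1)$, $L$ odd | $\frac1{12}(4\alpha+1-5Q)$ |
| 2, 4 | 4 | 2 | $\frac{10}3$ | 4 | $\frac43$ | $\frac13L(L+1)$, $L$ even | $\frac1{12}(8\alpha+1-5Q)$ |
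| 3 | 3 | 3 | 9 | 9 | $\frac52$ | $L(L+1)-\frac34L_0^2$ | $\frac18(10\alpha-9Q)$ |

For $N=3$, $e$ transforms like the middle axis $\hat u_2$. The projection $L_0$ of the angular momentum on that axis is therefore even, with $L$ odd when $L_0=0$.

Theorems 1 and 2 now apply to every row. For one electron,

$$\boxed{\ \mathcal E_L=-\frac\Lambda2+\sum_j(\nu_j-\omega_j)+\frac{L(L+1)}{6I}+\frac{4\alpha+1-5Q}{12I}+O(k_{\rm eff}^{-4})\ }\tag{23}$$

The new term again vanishes for equal frequencies, in agreement with the single-mode expansion [6]. The derivation also proves, for every $n$, that the tangential frequencies solve (3). Reference [7] derived this for $n=2$ and checked it numerically for larger $n$.

### A. C$_{60}^-$

We use the parameters in Table I of Ref. [7]. Its nonzero roots $\nu_j=329.5$, 633.8, 742.3, 1031.8, 1302.4 and 1519.0 cm$^{-1}$ have weights $\gamma_j^2\approx0.23$, 0.54, 0.08, 0.67, 1.10 and 0.24. Evaluation by hand gives $\alpha\approx3.86$ and $Q\approx2.6$.

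The new term in (23) is then about $+50$ cm$^{-1}$, comparable to the pseudorotational energy of 60 cm$^{-1}$. The ground-state energies, in cm$^{-1}$, are as follows. The first two and the last are quoted from Ref. [7].

| zero-point shift plus pseudorotation | effective mode | Eq. (23) | diagonalization |
|---|---|---|---|
| $-1345.0$ | $-1335.7$ | $\approx-1295$ | $-1125.7$ |

Equation (23) improves on both earlier estimates, but is still off by 15%. With $k_{\rm eff}=1.53$, this ion is outside the asymptotic regime. Since the $k_{\rm eff}^{-2}$ term is now complete, the remaining discrepancy lies beyond that order.

## IV. Discussion

The term of order $k_{\rm eff}^{-2}$ contains anharmonic, Coriolis, geometric and Born-Huang contributions in addition to pseudorotation. For one electron and one frequency these four cancel, which is why pseudorotation suffices in the single-mode problem. For unequal frequencies they leave a shift that can have either sign. It depends on the modes only through $I$, $\alpha$ and $Q$, and these follow from the frequencies, the couplings and the roots of the known secular equation. The shift is common to all pseudorotational levels, so their spacings are unchanged at this order.

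Several limitations remain. The constants in both theorems are not computed. The exact coefficient is proved only for a bounded ratio of frequencies, and we have not determined whether the logarithm in Theorem 2 is necessary. Finally, the model is linear. Warping of the trough and, for several electrons, Coulomb exchange must be added before a quantitative comparison with experiment.
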